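# The spear for all exponents: uniqueness, exact boundary layer, and three-dimensional stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** A straight chain of aligned magnetic nanoparticles (a *spear*) is governed by the pair potential $Ar^{-\alpha}-Br^{-\beta}$. Côte, Courtès, Ferriere, Godard-Cadillac and Privat proved uniqueness of the equilibrium and bounds on its gaps for sufficiently large $\alpha$. We remove the threshold on $\alpha$, show that adding a particle shortens every gap, and determine the exact asymptotic profile of the gaps. For a range of parameters that includes true dipoles, we also prove that the spear is a strict local minimizer of the full three-dimensional energy, modulo rigid motions, for every number of particles.

## 1. Introduction

### The model

In [1], particles with positions $\mathbf x_i\in\mathbb R^3$ and moments $\mathbf m_i\in\mathbb S^2$, $1\le i\le N$, have energy

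$$U=\sum_{i<j}\left(\frac{A}{|\mathbf x_j-\mathbf x_i|^{\alpha}}+\frac{B_0\,\mathbf m_i\cdot\mathbf m_j-(B+B_0)(\mathbf m_i\cdot\mathbf e_{ij})(\mathbf m_j\cdot\mathbf e_{ij})}{|\mathbf x_j-\mathbf x_i|^{\beta}}\right).$$

Here $\mathbf e_{ij}$ is the unit vector along $\mathbf x_j-\mathbf x_i$, $A,B,B_0>0$, and $\alpha>\beta>1$. True dipoles have $\beta=3$ and $B=2B_0$. We choose the unit of length so that $\alpha A=\beta B$.

A *spear* is a configuration $\mathbf x_i=(x_i,0,0)$, $\mathbf m_i=(1,0,0)$ with $x_1<\dots<x_N$. Write $r_{ij}=x_j-x_i$ and $h_k=x_{k+1}-x_k$, and set

$$a=\alpha+1,\qquad b=\beta+1,\qquad w(r)=r^{-a}-r^{-b},\qquad L(r)=\int_r^1w(t)\,dt .$$

Then $L\ge0$, with equality only at $r=1$. On spears, $U=\beta B\sum_{i<j}L(r_{ij})+\text{const}$. The bulk spacing is

$$\bar h=\big(\zeta(\alpha)/\zeta(\beta)\big)^{1/(\alpha-\beta)}.$$

We put $d_k=\min(k,N-k)$.

### Previous results

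Ventevogel [2] studied the optimality of equal spacing for infinite chains. Gardner and Radin [3] proved uniqueness of the finite ground state, and bulk convergence, for $(\alpha,\beta)=(12,6)$. Jansen, König, Schmidt and Theil [4] extended this to potentials with tail exponent greater than $2$, under a hypothesis that makes the Hessian diagonally dominant. Carrillo, Chipot and Huang [5] proved uniqueness in the convex range $\beta\le-1\le\alpha$.

The main theorem of [1] gives a minimizing spear, which is a critical point of $U$. For $\alpha>\alpha_*(\beta)$ it also gives uniqueness and

$$cN^{1-\beta}\le h_k-\bar h\le Cd_k^{1-\beta}.\tag{1}$$

The thresholds are $\alpha_*(3)\approx33.2$ and $\alpha_*(6)\approx160.5$. For uniqueness alone, the proof in [1] needs only smaller thresholds, about $4.9$ and $6.3$.

Three questions are left open in [1]: uniqueness for all $\alpha>\beta$, the optimality of (1) away from the centre, and the local minimality of the spear for $U$, which simulations suggest. Related to the last question, a continuum bending energy for chains of hard magnetic spheres was derived by asymptotic methods in [6].

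### New results

The first theorem allows weights $\mu_i>0$ and negative exponents. An *equilibrium* is a critical point, with $x_1<\dots<x_N$, of

$$E(x)=\sum_{i<j}\mu_i\mu_jL(r_{ij}).$$

**Theorem A (uniqueness).** Let $\alpha>\max(\beta,-1)$ and $N\ge2$. Up to translation there is exactly one equilibrium $x$. Every ordered configuration $x'$ satisfies

$$E(x')-E(x)\ge\sum_{i<j}\mu_i\mu_j\,r_{ij}^{-\beta}\,L(r'_{ij}/r_{ij}),\tag{2}$$

and for all $v\in\mathbb R^N$,

$$\nabla^2E(x)[v,v]\ge(\alpha-\beta)\sum_{i<j}\mu_i\mu_j\,r_{ij}^{-\beta-2}(v_j-v_i)^2.\tag{3}$$

In the remaining theorems $\mu_i=1$, and $h_{N,k}$ is the $k$-th gap of the $N$-particle equilibrium.

**Theorem B (monotonicity).** If $\alpha>\beta>-1$, then $h_{N,k}>\max(h_{N+1,k},\,h_{N+1,k+1})$ for all $1\le k<N$.

**Theorem C (boundary layer).** Let $\alpha>\beta>1$. There are $c,C>0$, depending only on $\alpha,\beta$, such that

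$$c\,d_k^{1-\beta}\le h_{N,k}-\bar h\le C\,d_k^{1-\beta}\qquad(1\le k<N).\tag{4}$$

Moreover, uniformly in $N$ and $k$,

$$\frac{h_{N,k}}{\bar h}=1+\frac{\Psi_\beta-\Psi_\alpha}{\alpha-\beta}+O\big(d_k^{1-\beta-\nu}\big),\qquad \Psi_s=\frac{k^{1-s}+(N-k)^{1-s}-N^{1-s}}{s(s-1)\zeta(s)}.\tag{5}$$

Here $\nu=\min(1,\beta-1)$ if $\beta\ne2$, and $\nu$ is any fixed number in $(0,1)$ if $\beta=2$.

Thus the upper bound in (1) holds for all $\alpha>\beta>1$ and has the right order at every site. For each fixed $k$, the gap $h_{N,k}$ decreases to a limit strictly larger than $\bar h$. In [1], non-convergence to $\bar h$ was proved for one unspecified $k$.

**Theorem D (stability in space).** Let $\alpha>\beta\ge3$ and $B\ge2B_0$. For every $N\ge2$, the Hessian of $U$ on $(\mathbb R^3\times\mathbb S^2)^N$ at the equilibrium spear is nonnegative, and its kernel consists exactly of the infinitesimal rigid motions. Hence the spear is a strict local minimizer of $U$ modulo rigid motions.

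Theorem D covers true dipoles with any repulsive exponent $\alpha>3$. Some condition on $B/B_0$ is necessary: by (13) below, the two-particle spear is unstable if $B<B_0$. We do not claim that the hypotheses of Theorem D are optimal, or that the spear minimizes $U$ globally.

## 2. Proof of Theorem A

Put $W_{ij}=\mu_i\mu_jw(r_{ij})$ for $i<j$. The equilibrium condition has three equivalent forms:

$$\sum_{j>i}W_{ij}=\sum_{j<i}W_{ji}\ \ \forall i;\qquad \sum_{i\le k<j}W_{ij}=0\ \ \forall k;\qquad \sum_{i<j}W_{ij}(y_j-y_i)=0\ \ \forall y.\tag{6}$$

The following lemma replaces convexity of the energy.

**Lemma 1.** Let $x$ be an equilibrium. If real numbers $D_{ij}$ satisfy $D_{ik}\le D_{ij}+D_{jk}$ for all $i<j<k$, then $\sum_{i<j}W_{ij}D_{ij}\ge0$.

*Proof.* We prove the inequality, by induction on $N$, for every array $W$ that satisfies (6) and

$$(\ast)\qquad\text{for each }i,\text{ the map }j\mapsto W_{ij}\,r_{ij}^{a}/\mu_j\text{ is nonincreasing on }\{j>i\}.$$

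Our array satisfies $(\ast)$, because the expression equals $\mu_i(1-r_{ij}^{a-b})$.

The case $N=1$ is trivial. Let $N\ge2$. By (6), the first row of $W$ has sum zero. If that row vanishes, delete it and apply the induction hypothesis. Otherwise, writing $t^\pm=\max(\pm t,0)$, put

$$Z=\sum_jW_{1j}^+=\sum_kW_{1k}^-,\qquad \pi_{jk}=W_{1j}^+W_{1k}^-/Z .$$

By $(\ast)$, $\pi_{jk}>0$ forces $j<k$. Define $W'_{jk}=W_{jk}-\pi_{jk}$ for $2\le j<k\le N$.

Since $\sum_k\pi_{jk}-\sum_i\pi_{ij}=W_{1j}$, the array $W'$ satisfies (6) on $\{2,\dots,N\}$. It also satisfies $(\ast)$. Indeed,

$$\frac{\pi_{jk}r_{jk}^a}{\mu_k}=\frac{W_{1j}^+}{Z}\left(\frac{W_{1k}r_{1k}^a}{\mu_k}\right)^{-}\left(\frac{x_k-x_j}{x_k-x_1}\right)^{a},$$

and each factor is nonnegative and nondecreasing in $k>j$, because $a>0$.

Finally,

$$\sum_jW_{1j}D_{1j}=\sum_{j<k}\pi_{jk}(D_{1j}-D_{1k})\ge-\sum_{j<k}\pi_{jk}D_{jk}.$$

Hence $\sum W_{ij}D_{ij}\ge\sum W'_{jk}D_{jk}\ge0$. ∎

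*Existence.* Since $L$ increases on $[1,\infty)$, it suffices to minimize over gap vectors in $[0,1]^{N-1}$, where $E$ is lower semicontinuous. No gap of a minimizer vanishes. For $\alpha\ge0$ the energy would be infinite. For $-1<\alpha<0$, opening the gap would lower the energy, because $L'(0^+)=-\infty$. So an equilibrium exists.

*Uniqueness.* Let $x$ be any equilibrium, and put $t_{ij}=r'_{ij}/r_{ij}$ and $\phi_s(t)=\int_t^1\tau^{-s-1}d\tau$. Then $L=\phi_\alpha-\phi_\beta$ and $\phi_s(rt)-\phi_s(r)=r^{-s}\phi_s(t)$.

We compare long and short distances by Jensen's inequality, in the spirit of [2]. The function $\phi_\alpha$ is convex, and $t_{ik}$ is the average of $t_{ij}$ and $t_{jk}$ with weights $r_{ij},r_{jk}$. So Lemma 1 applies to $D_{ij}=r_{ij}\phi_\alpha(t_{ij})$ and gives

$$\sum\mu_i\mu_jr_{ij}^{-\alpha}\phi_\alpha(t_{ij})\ge\sum\mu_i\mu_jr_{ij}^{-\beta}\phi_\alpha(t_{ij}).$$

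Therefore

$$E(x')-E(x)=\sum\mu_i\mu_j\big(r_{ij}^{-\alpha}\phi_\alpha(t_{ij})-r_{ij}^{-\beta}\phi_\beta(t_{ij})\big)\ge\sum\mu_i\mu_jr_{ij}^{-\beta}L(t_{ij}).$$

This is (2). It shows that every equilibrium is the strict global minimizer modulo translations, so there is only one. Taking $x'=x+\varepsilon v$ and using $L''(1)=\alpha-\beta$ gives (3). ∎

From now on $\mu_i=1$. For $\beta>1$ we shall use the bounds

$$\zeta(\beta)^{-1/(\alpha-\beta)}\le h_{N,k}\le1\tag{7}$$

from [1]. The upper bound is immediate from the second form of (6). At a smallest gap $h_k$, the same equation gives $h_k^{-a}\le\sum_{i\le k<j}r_{ij}^{-b}\le\zeta(\beta)h_k^{-b}$, which is the lower bound.

## 3. Proof of Theorem B

We prove a strong comparison principle by testing (6) against the potential of an electrical network. The conductances are divided differences of the repulsive force. Such conductances also appear in [7], for purely repulsive infinite chains. The next lemma uses the classical idea of stochastic monotonicity [8].

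**Lemma 2.** Let $c_{ij}=c_{ji}>0$, for $i\ne j$ in $\{1,\dots,M\}$, satisfy

$$c_{il}c_{jm}\le\min(c_{ij}c_{lm},\,c_{im}c_{jl})\qquad(i<j<l<m).\tag{8}$$

For each $1\le k<M$ there is $y\in\mathbb R^M$ with $\sum_{j\ne i}c_{ij}(y_j-y_i)=0$ for $i\notin\{k,k+1\}$ and

$$1=y_{k+1}\ge\dots\ge y_M\ge y_1\ge\dots\ge y_k=0 .$$

*Proof.* Condition (8) is invariant under cyclic relabelling. So it suffices to find $y$ in $\mathcal C=\{1=y_1\ge\dots\ge y_M=0\}$ that satisfies the equations for $1<i<M$.

By (8), $c_{i+1,j}/c_{ij}\le c_{i+1,j'}/c_{ij'}$ whenever $j<i<i+1<j'$. We can therefore choose positive numbers $\gamma_2,\dots,\gamma_{M-1}$ successively so that $q_{ij}=\gamma_ic_{ij}$ satisfies

$$q_{i+1,j}\le q_{ij}\quad(j<i),\qquad q_{i+1,j}\ge q_{ij}\quad(j>i+1).$$

After multiplying all $\gamma_i$ by one small constant, $\sum_{j\ne i}q_{ij}\le\frac12$ for each $i$.

Let $P$ fix $y_1$ and $y_M$, and set $(Py)_i=y_i+\sum_{j\ne i}q_{ij}(y_j-y_i)$ for $1<i<M$. For $y\in\mathcal C$, all entries of $Py$ lie in $[0,1]$. For $2\le i\le M-2$,

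$$(Py)_i-(Py)_{i+1}=\Big(1-q_{i,i+1}-\sum_{j\ne i+1}q_{i+1,j}\Big)(y_i-y_{i+1})+\sum_{j\ne i,i+1}(q_{ij}-q_{i+1,j})(y_j-y_i),$$

and every term is nonnegative. So $P$ maps the compact convex set $\mathcal C$ into itself, and a fixed point is the required $y$. ∎

For $s,r>0$ and $u\ge0$, define $C_s(r,u)=s\int_0^1(r+tu)^{-s-1}dt$. Then $r^{-s}-(r+u)^{-s}=u\,C_s(r,u)$.

**Lemma 3.** Let $a>b>0$. Then $C_a$ decreases in each variable, all second partial derivatives of $\log C_a$ are nonnegative, and $C_b/C_a$ is nondecreasing in each variable.

*Proof.* The first claim is clear. As an integral of log-convex functions, $C_a$ is log-convex, which handles the pure second derivatives. With $z=u/r>0$,

$$u\,\partial_u\log C_a=\frac{az}{(1+z)^{a+1}-(1+z)}-1 .$$

The denominator is positive, convex, and vanishes at $z=0$. So the right side decreases in $z$, and hence increases in $r$. This handles the mixed derivative.

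Finally, $C_b/C_a$ is $b/a$ times the mean of $t^{a-b}$ over $[r,r+u]$ for the measure $t^{-a-1}dt$. This mean increases when either endpoint moves to the right. ∎

**Lemma 4.** Let $a>b>0$. If $h_{N,l}\ge h_{N+1,l}$ for all $l<N$, then all these inequalities are strict.

*Proof.* Suppose equality holds at some $k<N$. Append to the $N$-particle equilibrium one more particle, at a large distance $R$ from the last one. Let $r_{ij}$ be the distances in this configuration, and $r'_{ij}$ those in the $(N+1)$-particle equilibrium. Put

$$u_{ij}=r_{ij}-r'_{ij}\ge0,\qquad u_l=u_{l,l+1},\qquad c^s_{ij}=C_s(r'_{ij},u_{ij})\quad(s=a,b).$$

The vectors $(r'_{ij},u_{ij})$ are nonnegative and additive over adjacent intervals. By Lemma 3, $c^a$ satisfies (8): the first inequality follows from monotonicity, and the second from the signs of the second derivatives of $\log C_a$. Also, $\kappa_{ij}=c^b_{ij}/c^a_{ij}$ is nondecreasing under inclusion of the intervals $[i,j]$.

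Take $y$ from Lemma 2 for $c^a$, with $M=N+1$, and set

$$J^s_l=\sum_{i\le l<j}c^s_{ij}(y_j-y_i).$$

*Claim: $J^a_l=0$ and $J^b_l\ge0$ for $l\ne k$.*

Send a flow $c^a_{ij}|y_i-y_j|$ along each edge, from the larger value of $y$ to the smaller. This flow is conserved except at $k$ and $k+1$, and it only moves forward in the list $k+1,\dots,M,1,\dots,k$. It is therefore a nonnegative combination of paths from $k+1$ to $k$. Each path moves right to some $j_0\ge k+1$, jumps left to some $i_0\le k$, and then moves right to $k$.

A path that crosses a gap $l\ne k$ does so exactly twice: leftwards by the jump, and rightwards by a step $[i,j]\subset[i_0,j_0]$. It contributes $0$ to $J^a_l$ and $\kappa_{i_0j_0}-\kappa_{ij}\ge0$ to $J^b_l$. This proves the claim.

Let $z_i=y_{N+1}-y_i\in[-1,1]$. Using (6) for both equilibria, and then $u_k=0$, we get

$$-\sum_{i\le N}z_i\,w(r_{i,N+1})=\sum_{i<j}(y_j-y_i)\big(w(r'_{ij})-w(r_{ij})\big)=\sum_lu_l(J^a_l-J^b_l)\le-u_NJ^b_N .$$

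Let $R\to\infty$ along a sequence for which $z$ converges, and write $\ell_i=r'_{i,N+1}$. The left side tends to $0$, and $u_Nc^s_{i,N+1}\to\ell_i^{-s}$. In the limit,

$$\sum_{i\le N}z_i\ell_i^{-a}=0,\qquad\sum_{i\le N}z_i\ell_i^{-b}\le0 .$$

On the other hand, $z_i\ge0$ for $i\le k$, $z_i\le0$ for $i>k$, and $z_k-z_{k+1}=1$. Choosing $\ell_{k+1}<\ell_*<\ell_k$ gives

$$\sum_i z_i\ell_i^{-a}\big(\ell_i^{a-b}-\ell_*^{a-b}\big)>0,$$

which is a contradiction. ∎

*Proof of Theorem B.* By (3), uniqueness and the implicit function theorem, the gaps depend continuously on $(a,b)$ in the connected set $\{a>b>0\}$. Fix $N$. The subset on which $h_{N,l}>h_{N+1,l}$ for all $l<N$ is open, and it is closed by Lemma 4. We show that it contains $(a,b)=(13,7)$.

For these exponents, (7) puts all gaps in $[0.99,1]$, and $w$ is negative and increasing on $[1.9,\infty)$. Suppose $\theta=\min_l h_{N,l}/h_{N+1,l}\le1$, with the minimum attained at $k$. Let $r$ and $r'$ denote the distances for $N$ and $N+1$ particles. By (6),

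$$\sum_{i\le k<j\le N+1}w(\theta r'_{ij})=(\theta^{-a}-\theta^{-b})\sum_{i\le k<j\le N+1}(r'_{ij})^{-a}\ge0 .$$

Now $\theta r'_{k,k+1}=r_{k,k+1}$, and every other pair in the sum has $\theta r'_{ij}\ge1.9$. So $w(\theta r'_{ij})\le w(r_{ij})$ when $j\le N$, and $w(\theta r'_{i,N+1})<0$. By (6) for $N$ particles the sum is negative, a contradiction.

Hence $h_{N,k}>h_{N+1,k}$ for all $a>b>0$. Uniqueness gives $h_{N,k}=h_{N,N-k}$, and reflection yields $h_{N,k}>h_{N+1,k+1}$. ∎

## 4. Proof of Theorem C

Let $\alpha>\beta>1$. In this section $I$ denotes a finite interval of gap indices, and $v_I=\sum_{l\in I}v_l$. All constants are independent of $N$ and $k$.

**Step 1: the bulk limit.** By Theorem B, $g(p,q)=h_{p+q,p}$ strictly decreases in each variable. By (7), it tends to a limit $g_\infty>0$ as $\min(p,q)\to\infty$.

Exactly $n$ intervals of length $n$ in $\mathbb Z$ contain a given index. So dominated convergence in (6), at the central gap, gives $\sum_n n\,w(ng_\infty)=0$. This equation means $g_\infty=\bar h$.

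Put $\Lambda=\{1,\dots,N-1\}$ and $u_k=h_{N,k}-\bar h$ for $k\in\Lambda$. We have shown that $0<u_k<1$, and that $u_k\to0$ as $d_k\to\infty$, uniformly in $N$. Extend $u$ by zero to $\mathbb Z$, and extend $d$ by $d_k=\max(1,\operatorname{dist}(k,\{0,N\}))$.

**Step 2: the bulk Hessian.** Let

$$K(m)=-\sum_{n>|m|}(n-|m|)\,w'(n\bar h),\qquad\omega(m)=(1+|m|)^{-\beta}.$$

Then $|K|\le C\omega$ and $(K*v)_k=-\sum_{I\ni k}w'(|I|\bar h)\,v_I$.

Apply (3) to a fixed, finitely supported variation $v$ of the gaps near the centre, and let $N\to\infty$. This gives $\langle v,K*v\rangle\ge(\alpha-\beta)\|v\|_2^2$. So convolution by $K$ is invertible on $\ell^2(\mathbb Z)$.

Jaffard's theorem [9] states that if a matrix is invertible on $\ell^2(\mathbb Z)$ and has entries $O((1+|k-l|)^{-\beta})$ with $\beta>1$, then the entries of its inverse satisfy a bound of the same form. The inverse here is therefore convolution by some $G$ with $|G|\le C\omega$. Moreover,

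$$\Big(\sum_m G(m)\Big)^{-1}=\sum_mK(m)=-\sum_nn^2w'(n\bar h)=(\alpha-\beta)\zeta(\beta)\bar h^{-\beta-2}.\tag{9}$$

For $0<\gamma\le\beta$, splitting the sum at $|l|=|k|/2$ gives $\sum_l\omega(k-l)(1+|l|)^{-\gamma}\le C(1+|k|)^{-\gamma}$. Consequently

$$\omega*\omega\le C\omega,\qquad\omega*d^{-\gamma}\le Cd^{-\gamma}\quad(0<\gamma\le\beta).\tag{10}$$

**Step 3: the upper bound.** The equilibrium equations read $\sum_{I\ni k,\,I\subset\Lambda}w(|I|\bar h+u_I)=0$. Taylor expansion gives $K*u=T+S+R$ on all of $\mathbb Z$, where

$$T_k=\sum_{I\ni k,\ I\subset\Lambda}w(|I|\bar h),\qquad S_k=-\sum_{I\ni k,\ I\not\subset\Lambda}w'(|I|\bar h)\,u_I .$$

Since $u_I^2\le|I|\sum_{l\in I}u_l^2$, the remainder satisfies

$$|R_k|\le C\sum_{I\ni k}|I|^{-\beta-3}u_I^2\le C(\omega*u^2)_k .$$

Outside $\Lambda$ we have $T_k=0$. For $k\in\Lambda$, use $\sum_{I\ni k}w(|I|\bar h)=0$ and count the intervals that also contain $0$ or $N$. This gives

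$$T_k=\tau(k)+\tau(N-k)-\tau(N),\qquad\tau(p)=-\sum_{n>p}(n-p)\,w(n\bar h).\tag{11}$$

Here $|\tau(p)|\le Cp^{1-\beta}$ and $|\tau(p+1)-\tau(p)|\le Cp^{-\beta}$.

An interval contributing to $S_k$ contains $0$ or $N$, so its length is at least $d_k$. Since $u_I\le|I|$, we obtain $|T|+|S|\le Cd^{1-\beta}$. Convolving with $G$ and using (10),

$$u\le Cd^{1-\beta}+C\,\omega*u^2 .$$

Let $M=\max_ku_kd_k^{\beta-1}$. Given $\eta>0$, Step 1 provides $D$, independent of $N$, such that $u_l\le\eta$ when $d_l\ge D$. Then $u^2\le(\eta M+D^{\beta-1})d^{1-\beta}$, so $M\le C+C(\eta M+D^{\beta-1})$ with $C$ independent of $\eta$. Choosing $\eta$ small bounds $M$. This proves the upper bound in (4).

**Step 4: the expansion.** The choice of $\nu$ gives $\sum_{m\le n}m^{1-\beta}\le Cn^{1-\nu}$. Hence $u_I\le C|I|^{1-\nu}$, and so $|S|\le Cd^{1-\beta-\nu}$. Also $u^2\le Cd^{1-\beta-\nu}$. Since $\beta-1+\nu\le\beta$, (10) yields

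$$u=G*T+O(d^{1-\beta-\nu}).$$

Fix $k\in\Lambda$, and split $\sum_l\omega(k-l)|T_l-T_k|$ into two parts.

- If $|l-k|\le d_k/2$, then $|T_l-T_k|\le C|l-k|d_k^{-\beta}$ by (11). These terms total at most $Cd_k^{-\beta}\sum_{m\le d_k}m^{1-\beta}$.
- If $|l-k|>d_k/2$, use $|T_l-T_k|\le C\min(d_k,d_l)^{1-\beta}$. The terms with $d_l\ge d_k$ total at most $Cd_k^{2-2\beta}$. The others total at most $Cd_k^{-\beta}\sum_{m\le d_k}m^{1-\beta}$.

Therefore

$$u_k=T_k\sum_mG(m)+O(d_k^{1-\beta-\nu}).$$

Formula (5) now follows from (9), (11), the identity $\zeta(\alpha)\bar h^{-\alpha}=\zeta(\beta)\bar h^{-\beta}$, and

$$\sum_{n>p}(n-p)n^{-s-1}=\frac{p^{1-s}}{s(s-1)}+O(p^{-s}).$$

**Step 5: the lower bound.** We have $\Psi_\beta\ge cd_k^{1-\beta}$ and $\Psi_\alpha\le Cd_k^{1-\alpha}$. So (5) gives the lower bound in (4) when $d_k\ge D$, for a suitable fixed integer $D$. If $\min(p,q)<D$, Theorem B gives

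$$g(p,q)\ge g\big(\max(p,D),\max(q,D)\big)\ge\bar h+cD^{1-\beta}.$$

Decreasing $c$ completes the proof. ∎

## 5. Proof of Theorem D

Let $\alpha>\beta\ge3$, and write $h_j=h_{N,j}\in(\bar h,1]$. We use the standard values

$$\zeta(3)=1.2020\ldots,\qquad-\zeta'(3)=0.1981\ldots,\qquad-\zeta'(2)=0.9375\ldots$$

### 5.1 Explicit bounds

**Lemma 5.** We have $\bar h\ge0.84$, $\ \bar h\ge1-1.8^{-\beta}$, and $\ \bar h/h_j\ge1-0.62/d_j$.

*Proof.* The number $-\log\bar h$ is the mean of $-\zeta'/\zeta$ over $[\beta,\alpha]$. The Dirichlet series of $-\zeta'/\zeta$ has nonnegative coefficients and starts at $n=2$. Hence

$$-\log\bar h\le-2^{3-\beta}\,\zeta'(3)/\zeta(3)\le0.165\cdot2^{3-\beta}\le1.8^{-\beta}.$$

This gives the first two bounds.

Let $d=d_j$. By Theorem B, $h_j$ is at most the smallest gap of the $(d+1)$-particle equilibrium. Define

$$\zeta_d(s)=\sum_{n\le d}\Big(1-\frac{n-1}{d}\Big)n^{-s},\qquad\ell=\big(\zeta_d(\alpha)/\zeta_d(\beta)\big)^{1/(\alpha-\beta)}.$$

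Both the $(d+1)$-particle equilibrium and the chain with $d$ gaps equal to $\ell$ satisfy $\sum r^{-\alpha}=\sum r^{-\beta}$, where the sums run over pair distances. For such configurations, $E=\text{const}-(\frac1\beta-\frac1\alpha)\sum r^{-\beta}$. Since the equilibrium minimizes $E$, it has a gap at most $\ell$. Thus $h_j\le\ell$.

Next, $\log(\ell/\bar h)$ is the mean over $s\in[\beta,\alpha]$ of

$$\frac{\zeta_d'}{\zeta_d}-\frac{\zeta'}{\zeta}\le\frac{\zeta_d'-\zeta'}{\zeta}\le\frac1d\sum_n(n-1)\log n\,\frac{n^{-s}}{\zeta(s)} .$$

The last sum decreases in $s$, because its derivative is minus the covariance of two increasing functions of $n$. At $s=3$ it equals $(\zeta'(3)-\zeta'(2))/\zeta(3)<0.62$. So $\bar h/h_j\ge e^{-0.62/d}\ge1-0.62/d$. ∎

For $i<j<N$, define

$$\gamma_{ij}=\frac{\beta\,r_{ij}h_j}{r_{ij}+h_j}\sum_{m>j}r_{im}^{-\beta-1}.$$

**Lemma 6.** Let $1<j<N$. Then $\gamma_{ij}^{-1}>r_{ij}^\beta$ for $i\le j-2$, and

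$$\gamma_{j-1,j}\,(h_{j-1}^\beta+h_j^\beta)\le0.28,\qquad\sum_{i\le j-2}\frac1{\gamma_{ij}^{-1}-r_{ij}^\beta}\le0.41\,h_j^{-\beta}.\tag{12}$$

*Proof.* Put $t=h_j/(h_{j-1}+h_j)$. All gaps lie in $[0.84,1]$, so $|t-\frac12|\le0.044$ and

$$\gamma_{j-1,j}(h_{j-1}^\beta+h_j^\beta)\le\frac\beta4\big(t^\beta+(1-t)^\beta\big)\sum_{n\ge0}(1+0.42n)^{-\beta-1}.$$

The right side decreases in $\beta\ge3$, because $t$ and $1-t$ are less than $e^{-1/3}$. At $\beta=3$ we have $t^3+(1-t)^3\le0.256$, and by convexity the series is at most

$$1+1.42^{-4}+\int_{3/2}^\infty(1+0.42x)^{-4}dx<1.43 .$$

Since $0.75\cdot0.256\cdot1.43<0.28$, the first bound follows.

For the second bound, let $n=j-i\ge2$ and put

$$r=r_{ij}/h_j\ge0.84n,\qquad\rho=\bar h/h_j\in[\bar h,1],\qquad\sigma=1-\rho/2,\qquad q=N-j .$$

We have $r_{im}/h_j\ge r+1+(m-j-1)\rho$. The midpoint inequality for convex functions gives

$$h_j^\beta\gamma_{ij}\le\frac r{r+1}\cdot\frac{(r+\sigma)^{-\beta}-(r+\sigma+q\rho)^{-\beta}}{\rho}=\frac{r}{(r+1)\,\lambda\,(r+\sigma)^\beta},$$

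where

$$\lambda=\frac{\rho}{1-\big(1+q\rho/(r+\sigma)\big)^{-\beta}}\ge\rho .$$

We claim that also $\lambda\ge1-0.775/r$. There are two cases, and both use Lemma 5.

- If $q\le0.8r$, then $\lambda\ge\bar h/(1-1.8^{-\beta})\ge1$.
- If $q>0.8r$, then $d_j>0.8r$, because $r\le j/0.84$. So $\lambda\ge\rho\ge1-0.775/r$.

Since $r\ge1$,

$$h_j^{-\beta}(\gamma_{ij}^{-1}-r_{ij}^\beta)\ge r^{\beta-3}\Big[\lambda\Big(1+\frac1r\Big)(r+\sigma)^3-r^3\Big],\qquad r^{\beta-3}\ge1 .$$

Using $\rho\ge0.84$, $\rho\sigma\ge0.487$ and $\sigma\ge\frac12$, the bracket is at least

$$\begin{aligned}
&-0.775r^2+\rho\big[(1+3\sigma)r^2+3\sigma(1+\sigma)r+\sigma^2(3+\sigma)\big]\\
&\qquad\ge1.52r^2+2.19r+0.85\ \ge\ 1.07\,\big(n+\tfrac13\big)\big(n+\tfrac43\big).
\end{aligned}$$

The reciprocals of the last expression telescope, and their sum over $n\ge2$ is $3/(7\cdot1.07)<0.41$. ∎

### 5.2 The second variation

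Perturb the equilibrium spear to

$$\mathbf x_i=(x_i+v_i,\,y_i),\qquad\mathbf m_i=\big(\sqrt{1-|\theta_i|^2},\,\theta_i\big),\qquad v_i\in\mathbb R,\quad y_i,\theta_i\in\mathbb R^2 .$$

Let $s_{ij}=(y_j-y_i)/r_{ij}$ and $s_l=s_{l,l+1}$. Up to third-order terms,

$$|\mathbf x_j-\mathbf x_i|=r_{ij}+v_j-v_i+\tfrac12r_{ij}|s_{ij}|^2,$$

$$\mathbf m_i\cdot\mathbf m_j=1-\tfrac12|\theta_i-\theta_j|^2,\qquad\mathbf m_l\cdot\mathbf e_{ij}=1-\tfrac12|\theta_l-s_{ij}|^2\quad(l=i,j).$$

Hence the spear is a critical point of $U$, and the Hessian is $\beta B\,\nabla^2E[v,v]+Q$, where

$$\begin{aligned}
Q={}&\sum_{i<j}r_{ij}^{-\beta}\Big[(B-B_0)\big(|\theta_i-s_{ij}|^2+|\theta_j-s_{ij}|^2\big)+B_0|\theta_i+\theta_j-2s_{ij}|^2\Big]\\
&-\beta B\sum_{i<j}r_{ij}\,w(r_{ij})\,|s_{ij}|^2 .
\end{aligned}\tag{13}$$

By (3), the longitudinal part is positive unless $v$ is constant. It remains to bound $Q$ from below.

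The slope $s_{ij}$ is the mean of $s_i,\dots,s_{j-1}$ with weights $h_l$. Put

$$Z_{ij}=\sum_{l=i}^{j-1}h_l|s_l-s_{ij}|^2=\sum_{l=i}^{j-1}h_l|s_l|^2-r_{ij}|s_{ij}|^2 .$$

By (6), $\sum_{i<j}w(r_{ij})\sum_{l=i}^{j-1}h_l|s_l|^2=0$. Therefore

$$-\sum r_{ij}w(r_{ij})|s_{ij}|^2=\sum w(r_{ij})Z_{ij}\ge-\sum r_{ij}^{-\beta-1}Z_{ij}.$$

Since $B-B_0\ge B/2$, we obtain $Q\ge\frac B2(F^++F^-)$, where

$$F^+=\sum_{i<j}\Big(r_{ij}^{-\beta}|\theta_j-s_{ij}|^2-\beta\,r_{ij}^{-\beta-1}Z_{ij}\Big),$$

and $F^-$ is the same expression with $\theta_i$ in place of $\theta_j$.

We have $Z_{i,i+1}=0$ and

$$Z_{i,j+1}-Z_{ij}=\frac{r_{ij}h_j}{r_{ij}+h_j}|s_j-s_{ij}|^2 .$$

Summation by parts then gives

$$F^+=\sum_{i<j}r_{ij}^{-\beta}|\theta_j-s_{ij}|^2-\sum_{i<j<N}\gamma_{ij}|s_j-s_{ij}|^2 .$$

We bound the negative terms by Cauchy–Schwarz and Lemma 6. For $i=j-1$,

$$\gamma_{j-1,j}|s_j-s_{j-1}|^2\le0.28\big(h_j^{-\beta}|\theta_j-s_j|^2+h_{j-1}^{-\beta}|\theta_j-s_{j-1}|^2\big).$$

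For $i\le j-2$,

$$\gamma_{ij}|s_j-s_{ij}|^2\le\frac{|\theta_j-s_{ij}|^2}{r_{ij}^\beta}+\frac{|\theta_j-s_j|^2}{\gamma_{ij}^{-1}-r_{ij}^\beta}.$$

Set

$$X=\sum_{j<N}h_j^{-\beta}|\theta_j-s_j|^2,\qquad Y=\sum_{j<N}h_j^{-\beta}|\theta_{j+1}-s_j|^2 .$$

The positive terms of $F^+$ with $i=j-1$ sum to $Y$. So (12) yields

$$F^+\ge Y-0.28(X+Y)-0.41X .$$

Reversing the order of the particles gives $F^-\ge X-0.28(X+Y)-0.41Y$. Adding the two,

$$Q\ge0.015\,B\,(X+Y).$$

Thus the Hessian is nonnegative. If it vanishes on a variation, then $v$ is constant and all the $\theta_j$ and $s_j$ equal one vector $\theta$. In that case $y_i=y_0+x_i\theta$ for some $y_0\in\mathbb R^2$. These variations are exactly the infinitesimal rigid motions, and they lie in the kernel because $U$ is invariant.

The Hessian is therefore positive definite on a slice transverse to the orbit of the spear under rigid motions. Every nearby configuration is a rigid motion of a point of that slice. This proves Theorem D. ∎

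## References

1. R. Côte, C. Courtès, G. Ferriere, L. Godard-Cadillac, Y. Privat, *The Spear and the Ring: Emergent Structures in Magnetic Colloidal Suspensions*, arXiv:2504.02379.
2. W. J. Ventevogel, *On the configuration of a one-dimensional system of interacting particles with minimum potential energy per particle*, Physica A 92 (1978).
3. C. S. Gardner, C. Radin, *The infinite-volume ground state of the Lennard-Jones potential*, J. Stat. Phys. 20 (1979), 719–724.
4. S. Jansen, W. König, B. Schmidt, F. Theil, *Surface energy and boundary layers for a chain of atoms at low temperature*, Arch. Ration. Mech. Anal. 239 (2021); arXiv:1904.06169.
5. J. A. Carrillo, M. Chipot, Y. Huang, *On global minimizers of repulsive-attractive power-law interaction energies*, arXiv:1403.7420.
6. C. L. Hall, D. Vella, A. Goriely, *The mechanics of a chain or ring of spherical magnets*, arXiv:1310.3436.
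7. A. Ferudun, *Equilibria of Inverse-Square Repulsion on the Line Are Arithmetic Progressions*, arXiv:2610.06944.
8. D. J. Daley, *Stochastically monotone Markov chains*, Z. Wahrsch. Verw. Gebiete 10 (1968).
9. S. Jaffard, *Propriétés des matrices « bien localisées » près de leur diagonale et quelques applications*, Ann. Inst. H. Poincaré Anal. Non Linéaire 7 (1990), 461–476.
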